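\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Haus}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dvg}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Maximizing higher Robin eigenvalues]{Maximizing higher Robin eigenvalues\\ of convex sets in a strong coupling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limiting shape of convex sets of given volume that maximize the $k$-th eigenvalue of the Laplacian with an attractive Robin condition, as the coupling constant tends to infinity. Asymptotics on smooth domains single out the ball, and we prove that the ball is the limit in dimensions $d\geq 3$. In the plane, however, the limit is a symmetric lens if $k=3$ and the regular polygon with $k-1$ sides if $k\geq 4$. In each case we find the second term in the expansion of the maximal eigenvalue. The proofs rest on an inequality valid for all convex sets and on an analysis of the bound states created by a corner.
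\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about the maximization of individual eigenvalues of Robin Laplacians when the boundary is strongly attractive.

For an open convex set $\Omega\subsetneq\R^d$ and $\beta>0$, let
\begin{equation*}
 q_{\Omega,\beta}(u):=\int_\Omega\bigl(|\nabla u|^2+\beta^2u^2\bigr)\,dx-\beta\int_{\partial\Omega}u^2\,d\Haus^{d-1}\,,\qquad u\in H^1(\Omega)\,.
\end{equation*}
All functions are real valued, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. If $\Omega$ is bounded, we write $\lambda_1(\Omega,\beta)\leq\lambda_2(\Omega,\beta)\leq\ldots$ for the eigenvalues of $-\Delta$ with the boundary condition $\partial_\nu u=\beta u$, where $\nu$ is the outer normal. The eigenvalues of the form $q_{\Omega,\beta}$ are then
\begin{equation*}
 E_k(\Omega,\beta):=\lambda_k(\Omega,\beta)+\beta^2\,,
\end{equation*}
and they obey the scaling relation $E_k(t\Omega,\beta)=t^{-2}E_k(\Omega,t\beta)$.

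By the \emph{index} of a quadratic form on $H^1(\Omega)$ in an open set $B\subset\R^d$ we mean the largest dimension of a space of functions, compactly supported in $B$, on which the form is negative definite. If no set is mentioned, $B=\R^d$.

\subsection{The optimization problem at strong coupling}
Our subject is the quantity
\begin{equation*}
 M_{k,d}(\beta):=\sup\bigl\{\lambda_k(\Omega,\beta):\Omega\subset\R^d\mbox{ open and convex},\ |\Omega|=1\bigr\}
\end{equation*}
and the sets which nearly attain it. Throughout, $\{\beta_j\}_{j\geq1}$ is a positive sequence tending to infinity, and convex sets converge in the Hausdorff sense (locally, if they are not uniformly bounded). Our main result says that in the plane the optimal sets become polygons.

\begin{theorem}\label{thm: polygon}
 Fix $k\geq4$ and put $N=k-1$. Then
 \begin{equation*}
  M_{k,2}(\beta)=-\beta^2+\frac{\pi^2N}{4\tan(\pi/N)}+o(1)\quad\mbox{as }\beta\to\infty\,.
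 \end{equation*}
 If $\Omega_j\subset\R^2$ are convex sets of unit area with $\lambda_k(\Omega_j,\beta_j)=M_{k,2}(\beta_j)+o(1)$, then, up to rigid motions, $\Omega_j$ converges to the regular $N$-gon.
\end{theorem}

The answer for $k=3$ involves a critical angle. Call an unbounded open convex set $S\subsetneq\R^2$ \emph{admissible} if $q_{S,1}$ has index at most one. Let $\alpha(S)\in[0,\pi]$ be the opening angle of the recession cone of $S$ (zero if this cone is a ray or a line), and define
\begin{equation*}
 \alpha_*:=\inf\{\alpha(S):S\mbox{ admissible}\}\,.
\end{equation*}
We shall prove that $0<\alpha_*\leq\pi/3$. We do not know its numerical value. The \emph{lens of angle $\alpha$} is the intersection of two discs of equal radius which has interior angle $\alpha$ at its two vertices.

\begin{theorem}\label{thm: lens and ball}
 Assume that we are in one of the following two cases.
 \begin{enumerate}[label=(\roman*)]
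  \item\label{itm: lens} $d=2$, $k=3$, $h_*=\sqrt{\alpha_*-\sin\alpha_*}$, and $\Omega_*$ is the lens of angle $\alpha_*$ and unit area.
  \item\label{itm: ball} $d\geq3$, $k\geq1$, $h_*=(d-1)|B_1|^{1/d}$, and $\Omega_*$ is the ball of unit volume.
 \end{enumerate}
 Then $M_{k,d}(\beta)=-\beta^2-h_*\beta+o(\beta)$ as $\beta\to\infty$. If $\Omega_j\subset\R^d$ are convex sets of unit volume with $\lambda_k(\Omega_j,\beta_j)=M_{k,d}(\beta_j)+o(\beta_j)$, then, up to rigid motions, $\Omega_j$ converges to $\Omega_*$.
\end{theorem}

The maximization of these eigenvalues goes back to Bareket \cite{Bareket}, who conjectured that the disc is optimal for $\lambda_1$; see \cite{BFK} for a survey. Without convexity this is false for large $\beta$, as Freitas and Krej\v{c}i\v{r}\'ik \cite{FK} showed using spherical shells. This is why we work with convex sets. For small $\beta$ the ball is optimal \cite{FK, GKP, Betal}, and under a perimeter constraint it is optimal for all $\beta$ \cite{AFK, BFNT, Betal}. Sharp bounds for $\lambda_2$ and $\lambda_3$ in bounded ranges of the parameter are found in \cite{FL} and \cite{GL}, respectively. Numerical maximizers were computed in \cite{AFK}, and Bucur and Cito \cite{BC} proved the existence of maximizers of higher eigenvalues in a relaxed setting. We are not aware of any earlier description of maximizers at strong coupling for $k\geq3$.

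\subsection{Asymptotics on a fixed domain}
We next record the results for a fixed $\Omega$ that we shall use. If $\Omega$ is bounded and smooth, Pankrashkin and Popoff \cite{PP} proved that for every $k$
\begin{equation}\label{eq: smooth}
 E_k(\Omega,\beta)=-\beta\max_{\partial\Omega}H+o(\beta)\,,
\end{equation}
where $H$ is the sum of the principal curvatures. They also showed that the ball minimizes $\max H$ among star-shaped sets of given volume. This suggests that the ball should be the limit for all $k$ and $d$.

A convex corner produces an eigenvalue $E_1$ of order $-\beta^2$ \cite{LP}, but in the plane it affects only finitely many eigenvalues. Khalile and Pankrashkin \cite{KP} proved that
\begin{equation}\label{eq: KP}
 q_{S,1}\mbox{ has index exactly one if $S$ is a sector with opening angle in }[\pi/3,\pi)\,.
\end{equation}
In particular $\alpha_*\leq\pi/3$. Khalile, Ourmi\`eres-Bonafos, and Pankrashkin \cite{KOP} showed that if $\Omega$ is a convex $N$-gon with no acute angle and with longest side $\ell$, then
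\begin{equation}\label{eq: KOP}
 \lim_{\beta\to\infty}E_{N+1}(\Omega,\beta)=\pi^2/\ell^2\,.
\end{equation}
Thus their result already shows that polygons beat the disc when $k\geq5$, and it supplies the lower bound in Theorem~\ref{thm: polygon} for these $k$. For the equilateral triangle \eqref{eq: KOP} fails: McCartin's formulas give $E_4\to0$, see \cite{KOP}. So for $k=4$ the limit of the maximizers is itself not asymptotically optimal. We shall see that it becomes so once its tips are cut off at a depth of order $1/\beta$.

\subsection{A uniform inequality for convex sets}
None of these expansions is uniform in $\Omega$, so they give no upper bound for $M_{k,d}$. We use the following substitute.

Let $\delta=\dist(\cdot\,,\partial\Omega)$ and $\Omega^t=\{x\in\Omega:\delta(x)>t\}$. Let $H_\Omega$ be the mean curvature measure of $\Omega$, normalized to equal $H\,d\Haus^{d-1}$ on a smooth boundary, and put $H_\emptyset=0$. In the plane, $H_\Omega$ measures the turning of the tangent. Define two measures on $\R^d$ by
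\begin{equation*}
 m:=\int_0^\infty2\beta e^{-2\beta t}\,\Haus^{d-1}|_{\partial\Omega^t}\,dt\,,\qquad
 \kappa:=\int_0^\infty2\beta e^{-2\beta t}\,H_{\Omega^t}\,dt\,.
\end{equation*}
By the coarea formula, $m$ has density $2\beta e^{-2\beta\delta}$ in $\Omega$.

\begin{theorem}\label{thm: inequality}
 Let $\Omega\subsetneq\R^d$ be open and convex and let $\beta>0$. If $g\colon\R^d\to\R$ is Lipschitz with compact support and $u=e^{-\beta\delta}g$, then
 \begin{equation*}
  2\beta\|u\|^2=\int g^2\,dm\quad\mbox{and}\quad
  2\beta\,q_{\Omega,\beta}(u)\leq\int|\nabla g|^2\,dm-\beta\int g^2\,d\kappa\,.
 \end{equation*}
\end{theorem}

This is a one-sided version, with no remainder and no smoothness assumption, of the effective operator $-\Delta_{\partial\Omega}-\beta H$ of \cite{PP2}. Test functions depending on $\delta$ alone were used for $\lambda_1$ in \cite{FK, AFK, BFNT}.

\subsection{Strategy and organization of the paper}
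In Section~\ref{sec: inequality} we prove Theorem~\ref{thm: inequality} and deduce that a limit of almost maximizers has bounded curvature away from $k-1$ points. Such points carry no curvature if $d\geq3$, while in the plane they can be corners. This accounts for the role of the dimension. Section~\ref{sec: collapse} treats collapsing sequences, and Section~\ref{sec: corners} shows that a corner with a single bound state has angle at least $\alpha_*$. Section~\ref{sec: trial} contains the constructions needed for $k=3$ and $k=4$. The pieces are assembled in Section~\ref{sec: optimization}.

\section{Test functions and the curvature of limit sets}\label{sec: inequality}

We use the following facts from \cite[Chapters 4 and 5]{Schneider}, where $H_\Omega$ is denoted by $(d-1)C_{d-2}(\overline\Omega,\cdot)$. For a polytope, $H_\Omega=\sum_F\theta_F\Haus^{d-2}|_F$, where $F$ runs over the $(d-2)$-faces and $\theta_F$ is the angle between the two adjacent normals. The measure $H_\Omega$ is locally determined, which defines it also for unbounded sets. On bounded sets its total mass is monotone under inclusion and homogeneous of degree $d-2$. Both $H_\Omega$ and the image of the surface measure under $x\mapsto(x,\nu(x))$ are weakly continuous in $\Omega$.

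\begin{proof}[Proof of Theorem~\ref{thm: inequality}]
 The first identity is clear. Intersecting $\Omega$ with a large ball does not change $\delta$ near the support of $g$, so we may assume that $\Omega$ is bounded. Since $|\nabla\delta|=1$,
 \begin{equation*}
  |\nabla u|^2+\beta^2u^2=e^{-2\beta\delta}|\nabla g|^2-\beta\,\nabla\delta\cdot\nabla(u^2)\,.
 \end{equation*}
 Let first $\Omega$ be a polytope with facet normals $\nu_i$. Then $\delta=\min_i\delta_i$, where $\delta_i$ is affine with gradient $-\nu_i$. Put $R_{il}=\{\delta=\delta_i=\delta_l\}$. The divergence theorem in each cell $\{\delta=\delta_i\}$ gives
 \begin{equation*}
  q_{\Omega,\beta}(u)=\int_\Omega e^{-2\beta\delta}|\nabla g|^2\,dx-\beta\sum_{i<l}|\nu_i-\nu_l|\int_{R_{il}}u^2\,d\Haus^{d-1}\,.
 \end{equation*}
 If $\theta<\pi$ is the angle between $\nu_i$ and $\nu_l$, then $|\nu_i-\nu_l|=2\sin(\theta/2)$ and the gradient of $\delta$ along $R_{il}$ has length $\cos(\theta/2)$. Every $(d-2)$-face of $\Omega^t$ is of the form $R_{il}\cap\{\delta=t\}$. As $2\tan(\theta/2)\geq\theta$, the coarea formula shows that the sum is at least $\int_0^\infty e^{-2\beta t}\int g^2\,dH_{\Omega^t}\,dt$. This is the claim for polytopes.

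 In general we approximate $\Omega$ by polytopes. The distance functions are concave, so their gradients converge almost everywhere. The remaining terms converge by weak continuity and dominated convergence.
\end{proof}

Given sets $\Omega_j$, we write $q_j, m_j, \kappa_j$ for the objects associated with $(\Omega_j,\beta_j)$. If $\Omega_j$ converges to a bounded open convex set $\Omega$, then so does $\Omega_j^{s/\beta_j}$ for each $s>0$. Hence
\begin{equation}\label{eq: weak limits}
 m_j\to\Haus^{d-1}|_{\partial\Omega}\quad\mbox{and}\quad\kappa_j\to H_\Omega\quad\mbox{weakly}\,.
\end{equation}

\begin{lemma}\label{lem: curvature}
 Let $\Omega_j$ converge to a bounded open convex set $\Omega$, and let $h\geq0$.
 \begin{enumerate}[label=(\roman*)]
  \item\label{itm: local} If the inequality $H_\Omega\leq h\,\Haus^{d-1}|_{\partial\Omega}$ fails in an open set $B$, then there is $h'>h$ such that $q_j+h'\beta_j\|\cdot\|^2$ has index at least one in $B$ for all large $j$.
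  \item\label{itm: global} If $E_k(\Omega_j,\beta_j)\geq-(h+o(1))\beta_j$, then $H_\Omega\leq h\,\Haus^{d-1}|_{\partial\Omega}$ outside a set of at most $k-1$ points.
 \end{enumerate}
\end{lemma}

\begin{proof}
 In \ref{itm: local} there are $g\in C_c^1(B)$ and $h'>h$ with $\int g^2\,dH_\Omega>h'\int_{\partial\Omega}g^2$. The claim follows from Theorem~\ref{thm: inequality} and \eqref{eq: weak limits}. If the conclusion of \ref{itm: global} fails, then the positive part of $H_\Omega-h\Haus^{d-1}|_{\partial\Omega}$ has at least $k$ points in its support. We apply \ref{itm: local} in disjoint balls around them and contradict the min-max principle.
\end{proof}

\section{Eigenvalues along collapsing sequences}\label{sec: collapse}

For Theorem~\ref{thm: polygon} the following simple bound is enough to exclude collapse.

\begin{lemma}\label{lem: diameter}
 If $\Omega\subset\R^2$ is convex with unit area and diameter $D\geq3$, then $E_k(\Omega,\beta)\leq24\pi^2k^2/D^2$ for all $k$ and $\beta$.
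\end{lemma}

\begin{proof}
 Let $(0,0)$ and $(D,0)$ be the ends of a diameter. Let $w(s)$ be the length of the section $\Omega\cap\{x_1=s\}$ and $w_0$ its maximum. By concavity, $w_0\leq2/D$ and $w(s)\geq w_0/4$ for $s\in I=(D/4,3D/4)$. For such $s$, the quadrilateral spanned by the section and the diameter has sides of slope at most one. So on the section $\delta$ lies between $\delta_v/\sqrt2$ and $\delta_v$, where $\delta_v$ is the distance to the ends of the section. It follows that
 \begin{equation*}
  \tfrac12(1-e^{-\beta w_0})\leq\int_{\Omega\cap\{x_1=s\}}2\beta e^{-2\beta\delta}\,dx_2\leq3(1-e^{-\beta w_0})\,.
 \end{equation*}
 Now use Theorem~\ref{thm: inequality} with $g=g(x_1)$ in the span of the first $k$ Dirichlet eigenfunctions of $I$.
\end{proof}

Theorem~\ref{thm: lens and ball} requires information at order $\beta$. The next lemma finds a low eigenvalue at each point of the rim of a thin set. Its proof is a barrier argument of the type used in the maximum principle for varifolds \cite{White}.

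\begin{lemma}\label{lem: rim}
 Let $\Omega_j\subset\{|x_d|\leq w_j\}$ be bounded open convex sets, where $w_j\to0$. Let $y_j\in\partial\Omega_j$, and let $e\perp e_d$ be a unit vector with
 \begin{equation*}
  \sup\{e\cdot(x-y_j):x\in\Omega_j\cap B_1(y_j)\}\to0\,.
 \end{equation*}
 Then, for any $\rho,h>0$, the form $q_j+h\beta_j\|\cdot\|^2$ has index at least one in $B_\rho(y_j)$ for all large $j$.
\end{lemma}

\begin{proof}
 For a bounded convex set $K$ and a $C^1$ vector field $X$,
 \begin{equation}\label{eq: first variation}
  \int_{\partial K}\dvg_TX\,d\Haus^{d-1}\leq\int|X|\,dH_K\,,
 \end{equation}
 where the subscript $T$ denotes tangential parts. For polytopes this follows from the divergence theorem on each facet and $2\sin(\theta/2)\leq\theta$, and in general by approximation.

 Translate so that $y_j=0$. Fix a small $\eta>0$, put $p=4d$ and
 \begin{equation*}
  F(x)=\eta+e\cdot x+\eta^{-1}x_d^2-|x|^2\,,
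 \end{equation*}
 and let $f=\max\{F,0\}$ in $B_1$ and $f=0$ elsewhere. For large $j$ we have $F\leq2\eta-|x|^2$ on $\overline\Omega_j\cap B_1$. So on $\overline\Omega_j$ the function $f$ is at most $2\eta$ and is supported in $B_\rho$, and $|\nabla F-e|\leq1/4$ on its support. For $X=f^p\nabla F$ and any tangent plane,
 \begin{equation*}
  \dvg_TX=pf^{p-1}|(\nabla F)_T|^2+\bigl(2\eta^{-1}|(e_d)_T|^2-2(d-1)\bigr)f^p\,.
 \end{equation*}
 Since $|e_T|^2+|(e_d)_T|^2\geq1$, either $|(e_d)_T|^2\geq1/2$ or $|(\nabla F)_T|\geq1/3$. Thus $\dvg_TX\geq Af^p$ with $A=1/(3\eta)-2d$. Applying \eqref{eq: first variation} to the sets $\Omega_j^t$ and integrating in $t$, we get
 \begin{equation*}
  2\int f^p\,d\kappa_j\geq A\int f^p\,dm_j\,.
 \end{equation*}

 On $\Omega_j\cap B_{1/\beta_j}$ we have $\delta\leq1/\beta_j$ and $f\geq\eta/2$. By convexity this set has volume at least $\beta_j^{-d}|\Omega_j\cap B_1|$. Therefore $m_j(B_1)\leq C_\eta\beta_j^d\int f^p\,dm_j$. For $g=f^{p/2}$, H\"older's inequality gives
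 \begin{equation*}
  \int|\nabla g|^2\,dm_j\leq p^2\int f^{p-2}\,dm_j\leq C'_\eta\beta_j^{1/2}\int g^2\,dm_j\,.
 \end{equation*}
 By Theorem~\ref{thm: inequality}, the Rayleigh quotient of $e^{-\beta_j\delta}g$ is at most $C'_\eta\beta_j^{1/2}-A\beta_j/2$. It remains to choose $\eta$ so that $A>2h$.
\end{proof}

\begin{corollary}\label{cor: no collapse}
 Let $d\geq3$. If $\Omega_j\subset\R^d$ are convex sets of unit volume and $E_k(\Omega_j,\beta_j)\geq-h\beta_j$ for some fixed $k$ and $h>0$, then $\sup_j\diam\Omega_j<\infty$.
\end{corollary}

\begin{proof}
 Otherwise, along a subsequence, the diameter tends to infinity and the minimal width $w_j$ to zero. After rigid motions, $0\in\partial\Omega_j$ and $\Omega_j\subset\{x_1<0,\ |x_d|\leq w_j\}$. We may assume that $\overline\Omega_j$ converges locally to an unbounded convex set $K\subset\{x_1\leq0,\ x_d=0\}$. Since $d-1\geq2$, the boundary of $K$ relative to the hyperplane $\{x_d=0\}$ is infinite. Each of its points is a limit of points $y_j$ as in Lemma~\ref{lem: rim}, with $e$ an outer normal of $K$. Using $k$ such points we find that $E_k(\Omega_j,\beta_j)<-h\beta_j$ for large $j$, a contradiction.
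\end{proof}

\section{Corners with a single bound state}\label{sec: corners}

In this section $d=2$. Then $\kappa$ has mass at most $2\pi$ and is invariant under the scaling $(\Omega,\beta)\mapsto(t\Omega,\beta/t)$. Moreover, $m(B_r(y))\leq2\pi r$, by monotonicity of the perimeter of convex sets. Suppose that $q_{\Omega,\beta}+h\beta\|\cdot\|^2$ has index zero in the annulus $\{r/2<|x-y|<4r\}$. Then Theorem~\ref{thm: inequality}, applied to a radial cut-off function, gives
\begin{equation}\label{eq: annulus}
 \kappa(\{r\leq|x-y|\leq2r\})\leq C\Bigl(\frac1{\beta r}+hr\Bigr)
\end{equation}
with an absolute constant $C$.

\begin{lemma}\label{lem: admissible}
 If $S$ is admissible, then $\alpha(S)>0$. Furthermore, each end of $\partial S$ is, in suitable Euclidean coordinates, the graph of a convex function $f$ with $f'(x)=O(x^{-4/5})$ as $x\to\infty$.
\end{lemma}

\begin{proof}
 Since the index of $q_{S,1}$ is at most one, it is zero outside some ball.

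 \medskip
 \noindent\emph{Step 1: The ends are nearly straight.} By \eqref{eq: annulus} with $h=0$ we have $\int|z|^{4/5}\,d\kappa(z)<\infty$. Hence $\int|z|^{4/5}\,dH_{S^t}(z)<\infty$ for almost every $t$. Write an end of $\partial S$ as the graph of a convex function $f$ with $f'\to0$ and with $S$ above it. For a small $t$ as above and large $x$, the corresponding end of $\partial S^t$ is the graph of a convex function $f_t$ with $f\leq f_t\leq f+2t$. The bound on its turning gives $f_t'=O(x^{-4/5})$. Thus $f=O(x^{1/5})$, and convexity yields $f'=O(x^{-4/5})$.

 \medskip
 \noindent\emph{Step 2: The angle is positive.} Suppose that $\alpha(S)=0$. Then for large $x$ the set is given by $f(x)<y<f(x)+w(x)$, and Step 1 applies to both boundary curves. Let $u=g(x)e^{f(x)-y}$, where $g$ is compactly supported in $[R,\infty)$ and $R$ is large. Integrating in $y$,
 \begin{equation*}
  0\leq q_{S,1}(u)\leq\int\Bigl(\tfrac12(g'+f'g)^2+\bigl(1-\sqrt{1+f'^2}-2e^{-2w}\bigr)g^2\Bigr)dx\,.
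 \end{equation*}
 We use $\sqrt{1+z}\geq1+z/2-z^2/8$ and integrate by parts to get
 \begin{equation*}
  \int g^2\,df'+4\int e^{-2w}g^2\,dx\leq\int\bigl(g'^2+\tfrac14f'^4g^2\bigr)\,dx\,.
 \end{equation*}
 By approximation we may take $g=\min\{x,X\}^{1/2}$ for $x\geq2R$. As $xf'^4$ is integrable,
 \begin{equation}\label{eq: Hardy}
  \int_{2R}^\infty\min\{x,X\}\,df'+4\int_{2R}^Xxe^{-2w}\,dx\leq\tfrac14\log X+O(1)\quad\mbox{as }X\to\infty\,.
 \end{equation}
 The first integral is at least $f(2R)-f(X)$. Together with the same bound for the upper curve, this gives $w(X)\leq\frac12\log X+O(1)$. But then the second integral in \eqref{eq: Hardy} grows at least linearly in $X$, which is impossible.
\end{proof}

In the next two lemmas, $\Omega_j\subsetneq\R^2$ are open convex sets of diameter at least one, possibly unbounded. We assume that for some $\rho>0$ and $h\geq0$
\begin{equation}\label{eq: one state}
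 q_j+h\beta_j\|\cdot\|^2\mbox{ has index at most one in }B_\rho(0)\mbox{ for all large }j\,.
\end{equation}

\begin{lemma}\label{lem: blow-up}
 Assume \eqref{eq: one state}. If $y_j\in\partial\Omega_j$ and $y_j\to0$, then a subsequence of $S_j=\beta_j(\Omega_j-y_j)$ converges locally to an admissible set.
\end{lemma}

\begin{proof}
 A subsequence of $\overline S_j$ converges to an unbounded closed convex set $K\neq\R^2$. In any fixed ball, $q_{S_j,1}+h\beta_j^{-1}\|\cdot\|^2$ has index at most one for large $j$. If $K$ were a ray or a line, we could take two disjoint bump functions centered on $K$. Their bulk integrals would tend to zero and their boundary integrals would stay bounded below, which is excluded. So $K$ has nonempty interior $S$. Then $q_{S_j,1}(u)\to q_{S,1}(u)$ for all $u\in C_c^1(\R^2)$, and so $S$ is admissible.
\end{proof}

\begin{lemma}\label{lem: concentration}
 Assume \eqref{eq: one state}, and that $\liminf_{j\to\infty}\kappa_j(B_r(0))\geq\tau>0$ for every $r>0$. Then there is an admissible set $S$ with $\alpha(S)\leq\pi-\tau$.
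\end{lemma}

\begin{proof}
 We first show that the mass $\tau$ concentrates at the scale $1/\beta_j$. Choose $\eta_j\to0$ so that the restriction $\mu_j$ of $\kappa_j$ to $B_{\eta_j}(0)$ has mass at least $\tau-o(1)$. Let $n$ be such that $B_8$ can be covered by $n$ balls of radius $1/2$, and put $\sigma=\tau/(2n)$. Define
 \begin{equation*}
  r_j=\inf\{r>0:\mu_j(B_r(y))\geq\sigma\mbox{ for some }y\}\,,\qquad s_j=\max\{r_j,\,4\pi/(\sigma\beta_j)\}\,,
 \end{equation*}
 and choose $y_j$ with $\mu_j(B_{2s_j}(y_j))\geq\sigma$. Then $s_j\to0$ and $y_j\to0$.

 Let $g$ be equal to one on $B_{2s_j}(y_j)$, zero outside $B_{4s_j}(y_j)$, and linear in the radius in between. For large $j$,
 \begin{equation*}
  \int\bigl(|\nabla g|^2+h\beta_jg^2\bigr)\,dm_j-\beta_j\int g^2\,d\kappa_j\leq\frac{2\pi}{s_j}+8\pi h\beta_js_j-\sigma\beta_j<0\,.
 \end{equation*}
 By Theorem~\ref{thm: inequality}, the form in \eqref{eq: one state} therefore has index zero in $B_\rho(0)\setminus\overline{B_{4s_j}(y_j)}$. Summing \eqref{eq: annulus} over dyadic annuli, we obtain
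 \begin{equation}\label{eq: tight}
  \mu_j(B_{As_j}(y_j))\geq\tau-\frac{C}{A\beta_js_j}-o(1)\quad\mbox{for every }A\geq8\,.
 \end{equation}
 The definition of $r_j$ implies that $\mu_j(B_{8r_j}(y_j))\leq n\sigma=\tau/2$. Comparing this with \eqref{eq: tight} for $A=8$, we see that $\beta_js_j$ is bounded.

 Since $\kappa_j(\{\delta>s/\beta_j\})\leq2\pi e^{-2s}$, the point $y_j$ is within distance $O(1/\beta_j)$ of some $y_j'\in\partial\Omega_j$. Let $S$ be an admissible limit of $\beta_j(\Omega_j-y_j')$, as in Lemma~\ref{lem: blow-up}. By Lemma~\ref{lem: admissible}, $\alpha(S)>0$. So every $S^t$ is nonempty, has the same recession cone as $S$, and has total turning $\pi-\alpha(S)$. The rescaled measures $\kappa_j$ thus converge vaguely to a measure of mass $\pi-\alpha(S)$. By \eqref{eq: tight} this mass is at least $\tau$.
\end{proof}

\begin{corollary}\label{cor: alpha}
 We have $\alpha_*>0$. Moreover, if $\Omega_j\subset\R^2$ are convex sets of unit area and $E_3(\Omega_j,\beta_j)\geq-h\beta_j$ for some $h>0$, then $\sup_j\diam\Omega_j<\infty$.
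\end{corollary}

\begin{proof}
 By Lemma~\ref{lem: admissible}, the hypotheses of Lemma~\ref{lem: concentration} cannot hold with $\tau=\pi$. We reduce both claims to this.

 If $S_j$ are admissible and $\alpha(S_j)\to0$, then these hypotheses hold for $\beta_j^{-1}S_j$ with $h=0$ and $\tau=\pi$, provided that $\beta_j$ grows fast enough. Hence $\alpha_*>0$.

 Next, suppose that $\Omega_j$ has a diameter with ends $(0,0)$ and $(D_j,0)$, where $D_j\to\infty$. Then $\Omega_j\subset\{0<x_1<D_j,\ |x_2|\leq2/D_j\}$. Lemma~\ref{lem: rim} at $(D_j,0)$ and the bound on $E_3$ imply \eqref{eq: one state}. By Lemmas~\ref{lem: admissible} and~\ref{lem: blow-up}, a subsequence of $\beta_j\Omega_j$ converges to a set containing arbitrarily large discs. So for each $s>0$ there are points $z_j\to0$ in $\Omega_j^{2s/\beta_j}$. By concavity of $\delta$, the set $\Omega_j^{s/\beta_j}$ contains $z_j$ and the midpoint of $z_j$ and $(D_j,0)$. As it lies in a half-strip of vanishing width, its boundary turns by $\pi-o(1)$ in any $B_r(0)$. By Fatou's lemma we again have $\tau=\pi$.
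\end{proof}

\section{Construction of trial domains}\label{sec: trial}

\subsection{The truncated sector}
Let $W=\{|x_2|<x_1/\sqrt3\}$ be the sector of opening $\pi/3$. For $0\leq\varepsilon\leq1/2$ let $W_\varepsilon=W\cap\{x_1>\varepsilon\}$ and $\Gamma_\varepsilon=W\cap\{x_1=\varepsilon\}$. The outer normals of $W_\varepsilon$ are $\nu_\pm=(-1/2,\pm\sqrt3/2)$ and $\nu_0=(-1,0)$. Put
\begin{equation*}
 \phi=e^{\nu_+\cdot x}+e^{\nu_-\cdot x}\,,\qquad\psi=\phi-3e^{\nu_0\cdot x}\,.
\end{equation*}
Both functions solve $\Delta u=u$, and one checks that $\partial_\nu\psi=\psi$ on $\partial W$. The bounded solution $\psi$ is the reason why \eqref{eq: KOP} fails for the triangle. We show that truncation removes it.

Let $U=W\cap\{1<x_1<2\}$, and let $\mathcal X_\varepsilon$ be the Hilbert space of all $g\in H^1_{\rm loc}(W_\varepsilon)$ with
\begin{equation*}
 \|g\|_*^2:=\int_{W_\varepsilon}\phi^2|\nabla g|^2\,dx+\int_Ug^2\,dx<\infty\,.
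\end{equation*}
Functions of bounded support are dense in $\mathcal X_\varepsilon$, since bounded functions are dense and $\int_{W\cap B_r}\phi^2\leq Cr$. In the layer $\{\dist(\cdot\,,\partial W)<R\}$ we have $\phi\geq e^{-R}$. The Poincar\'e and trace inequalities along this layer give, for $r,R\geq1$ and uniformly in $\varepsilon$,
\begin{equation}\label{eq: growth}
 \int_{W_\varepsilon\cap B_r\cap\{\dist(\cdot\,,\partial W)<R\}}g^2\,dx+\int_{\partial W_\varepsilon\cap B_r}g^2\,d\Haus^1\leq C_Rr^2\|g\|_*^2\,.
\end{equation}
The sets $W_\varepsilon\cap\{x_1<2\}$ are uniformly Lipschitz, so also
\begin{equation}\label{eq: L4}
 \|g\|_{L^4(\partial W_\varepsilon\cap\{x_1<2\})}\leq C\|g\|_*\,.
\end{equation}
For $g$ of bounded support, an integration by parts shows that $q_{W_\varepsilon,1}(\phi g)$ equals
\begin{equation*}
 a_\varepsilon(g):=\int_{W_\varepsilon}\phi^2|\nabla g|^2\,dx-\int_{\partial W_\varepsilon}\phi(\phi-\partial_\nu\phi)g^2\,d\Haus^1\,.
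\end{equation*}
Here $\phi-\partial_\nu\phi$ is $\frac32e^{-x_1}$ on the two rays and $\phi/2$ on $\Gamma_\varepsilon$. By \eqref{eq: growth}, $a_\varepsilon$ is a bounded form on $\mathcal X_\varepsilon$.

The next proof uses a differential operator which turns Robin conditions on the walls of a Weyl chamber into Dirichlet conditions. This device is familiar from the Bethe ansatz, see \cite{GS}.

\begin{lemma}\label{lem: kernel}
 The kernel of $a_0$ in $\mathcal X_0$ is spanned by $\gamma=\psi/\phi$.
\end{lemma}

\begin{proof}
 Since $\phi|\nabla\gamma|\leq Ce^{-x_1}$, the function $\gamma$ belongs to $\mathcal X_0$, and hence to the kernel. Conversely, let $g$ be in the kernel. Then $u=\phi g$ is smooth in $\overline W\setminus\{0\}$ and solves $\Delta u=u$ with $\partial_\nu u=u$.

 Use polar coordinates $(r,\theta)$. As $e^{-r/2}\leq\phi\leq2$, Poincar\'e's inequality and local elliptic estimates show that the derivatives of $u$ of order at most three are $O(e^{3r/4})$ as $r\to\infty$. As $r\to0$ they are $o(r^{-3})$. To see this, subtract from $u$ its mean over $W\cap\{r/2<|x|<2r\}$, rescale, and use that the $H^1$ norm of $u$ on this set tends to zero.

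 Let $A_\iota=\nu_\iota\cdot\nabla-1$ for $\iota\in\{+,-,0\}$, and put $v=A_+A_-A_0u$. Let $\partial_s$ be the derivative in the direction $(\sqrt3/2,1/2)$ of the upper ray. On solutions of $\Delta u=u$,
 \begin{equation*}
  A_-A_0=\bigl(1+\tfrac{\sqrt3}2\partial_s\bigr)^2-\tfrac14(\nu_+\cdot\nabla)^2=\bigl(1+\tfrac{\sqrt3}2\partial_s\bigr)^2-\tfrac14(1-\partial_s^2)\,.
 \end{equation*}
 Since $A_+u$ vanishes on the upper ray, so does $v$. By symmetry it vanishes on the lower ray too. As $\Delta v=v$, the coefficient of $\sin(3n(\theta+\pi/6))$ in $v$ is a combination of the Bessel functions $I_{3n}(r)$ and $K_{3n}(r)$ for each $n\geq1$. Our bounds at infinity and at zero exclude both, so $v=0$.

 Among solutions of $\Delta u=u$, the kernel of $A_\iota$ consists of the functions $e^{\nu_\iota\cdot x}(b_\iota+c_\iota\,\nu_\iota^\perp\cdot x)$. Hence the kernel of $A_+A_-A_0$ has dimension at most six, and $u$ is a sum of three such functions. The condition $\|g\|_*<\infty$ forces $c_+=c_-=0$. The boundary conditions then give $c_0=0$ and $b_0=-3b_+=-3b_-$, so $u$ is a multiple of $\psi$.
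\end{proof}

By \eqref{eq: KP} and density, $a_0$ has index one on $\mathcal X_0$. As points have zero capacity, we can fix $g_0\in C_c^1(\R^2\setminus\{0\})$ with $a_0(g_0)<0$. Let $\Lambda(g)=a_0(g,g_0)$. For small $\varepsilon$ this functional is also defined on $\mathcal X_\varepsilon$. We have $\Lambda(\gamma)=0$, and $a_0\geq0$ on $\ker\Lambda$. If $g\in\ker\Lambda$ and $a_0(g)=0$, then $g$ is $a_0$-orthogonal to $\ker\Lambda$ and to $g_0$, so it is a multiple of $\gamma$.

\begin{lemma}\label{lem: truncated sector}
 If $\varepsilon>0$ is small enough, then $a_\varepsilon(g)>0$ for all nonzero $g\in\mathcal X_\varepsilon$ with $\Lambda(g)=0$.
\end{lemma}

\begin{proof}
 Let $\mathcal Y_\varepsilon=\{g\in\mathcal X_\varepsilon:\Lambda(g)=0,\ \int_Ug\gamma=0\}$. We claim that $a_\varepsilon\geq c\|\cdot\|_*^2$ on $\mathcal Y_\varepsilon$ for some $c>0$ and all small $\varepsilon$. If not, there are $\varepsilon_j\to0$ and unit vectors $g_j\in\mathcal Y_{\varepsilon_j}$ with $\limsup a_{\varepsilon_j}(g_j)\leq0$. A subsequence converges weakly in $H^1_{\rm loc}(\overline W\setminus\{0\})$ to some $g\in\mathcal Y_0$. The boundary terms converge by \eqref{eq: growth} and \eqref{eq: L4}. Thus $a_0(g)\leq0$, and so $g=0$. But then $a_{\varepsilon_j}(g_j)\to1$, which proves the claim.

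 On $\Gamma_\varepsilon$ we have $\partial_\nu\psi-\psi=-\phi/2$. Green's formula and density give
 \begin{equation*}
  a_\varepsilon(\gamma,g)=-\frac12\int_{\Gamma_\varepsilon}\phi^2g\,d\Haus^1\quad\mbox{for all }g\in\mathcal X_\varepsilon\,.
 \end{equation*}
 Since $\phi(0)=2$, $\gamma(0)=-1/2$, and $\Gamma_\varepsilon$ has length $2\varepsilon/\sqrt3$, it follows that $a_\varepsilon(\gamma)\geq\varepsilon$ for small $\varepsilon$. With \eqref{eq: L4} we obtain, for $t\in\R$ and $g\in\mathcal Y_\varepsilon$,
 \begin{equation*}
  a_\varepsilon(t\gamma+g)\geq\varepsilon t^2-C\varepsilon^{3/4}|t|\,\|g\|_*+c\|g\|_*^2\,.
 \end{equation*}
 The right side is positive definite for small $\varepsilon$.
\end{proof}

\subsection{The truncated triangle}
Fix $\varepsilon$ as in Lemma~\ref{lem: truncated sector}. Let $T_L$ be the equilateral triangle of side $L$ with its three tips cut off at depth $\varepsilon$. Near each vertex $v$ of the original triangle we identify $T_L$ with $W_\varepsilon$, and write $U_v$ and $\Lambda_v$ for the copies of $U$ and $\Lambda$.

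\begin{lemma}\label{lem: triangle}
 We have $\liminf_{L\to\infty}L^2E_4(T_L,1)\geq\pi^2$.
\end{lemma}

\begin{proof}
 Let $\delta_1,\delta_2,\delta_3$ be the distances to the lines containing the long sides, $\delta_0=\min_i\delta_i$, and $\Phi=\sum_ie^{-\delta_i}$. Write $q=q_{T_L,1}$. As before,
 \begin{equation*}
  q(\Phi g)=\int_{T_L}\Phi^2|\nabla g|^2\,dx-\int_{\partial T_L}Vg^2\,d\Haus^1\,,\qquad V=\Phi(\Phi-\partial_\nu\Phi)\,,
 \end{equation*}
 and $0\leq V\leq C\sum_ve^{-|x-v|/2}$. Near each vertex, $\Phi\to\phi$ locally in $C^1$ as $L\to\infty$. The bound \eqref{eq: growth} holds around each vertex, uniformly in $L$, if we now put
 \begin{equation*}
  \|g\|_*^2=\int_{T_L}\Phi^2|\nabla g|^2\,dx+\sum_v\int_{U_v}g^2\,dx\,.
 \end{equation*}
 Below, $L\to\infty$ along a sequence, and we pass to subsequences freely.

 \medskip
 \noindent\emph{Step 1: The corners contribute a nonnegative amount.} Suppose that $\|g_L\|_*$ is bounded and that $\Lambda_v(g_L)=0$ for all three $v$. Near $v$, the functions $g_L$ converge weakly to some $g^v\in\mathcal X_\varepsilon$ with $\Lambda(g^v)=0$. The boundary terms converge by \eqref{eq: growth}. So for any sets $Z_L\subset T_L$ whose distance to the vertices tends to infinity,
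 \begin{equation}\label{eq: lsc}
  \liminf_{L\to\infty}\Bigl(q(\Phi g_L)-\int_{Z_L}\Phi^2|\nabla g_L|^2\,dx\Bigr)\geq\sum_va_\varepsilon(g^v)\geq0\,.
 \end{equation}
 If $\|g_L\|_*=1$ and $\limsup q(\Phi g_L)\leq0$, then all $g^v$ vanish by Lemma~\ref{lem: truncated sector}, and so $q(\Phi g_L)\to1$, which is absurd. Hence there is $c>0$ such that for large $L$
 \begin{equation}\label{eq: coercive}
  q(\Phi g)\geq c\|g\|_*^2\quad\mbox{whenever }\Lambda_v(g)=0\mbox{ for all }v\,.
 \end{equation}

 \medskip
 \noindent\emph{Step 2: The sides decouple.} If the lemma fails, there are $E<\pi^2$ and functions $u_L=\Phi g_L$ satisfying the three constraints, with $\|u_L\|^2=L$ and $q(u_L)\leq E/L$. By \eqref{eq: coercive}, $\|g_L\|_*^2\leq C/L$.

 Let $G_{i,L}(s,t)$ be the value of $g_L$ at position $Ls$ along the $i$-th side and at depth $t$. For $\eta,R>0$, let $Z_L$ be the union of the three rectangles given by $\eta<s<1-\eta$ and $0<t<2R$. On these rectangles $e^{-t}\leq\Phi\leq e^{-t}+o(1)$, so
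 \begin{equation}\label{eq: sides}
  \sum_i\int_\eta^{1-\eta}\!\!\int_0^{2R}e^{-2t}\bigl(|\partial_sG_{i,L}|^2+L^2|\partial_tG_{i,L}|^2\bigr)\,dt\,ds\leq L\int_{Z_L}\Phi^2|\nabla g_L|^2\,dx\leq C\,.
 \end{equation}
 Thus $G_{i,L}$ converges on $(0,1)\times[0,\infty)$, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$, to a function $G_i\in H^1(0,1)$ of $s$ alone. We apply \eqref{eq: lsc} to $\sqrt L\,g_L$, use \eqref{eq: sides}, and let $\eta\to0$ and $R\to\infty$. This gives $\frac12\sum_i\int_0^1G_i'^2\,ds\leq E$.

 By \eqref{eq: growth}, the integral of $g_L^2$ over the part of $\{\delta_0<2R\}$ within distance $2\eta L$ of a vertex is at most $C_R\eta^2L$. In particular $\int_0^\eta G_i^2\,ds=O(\eta^2)$, so $G_i(0)=0$. Likewise $G_i(1)=0$. Finally, the function $\chi=\min\{1,(\delta_0/R-1)_+\}$ vanishes on $\partial T_L$ for $R\geq1$, and so
 \begin{equation*}
  \|\chi u_L\|^2\leq q(\chi u_L)=\int_{T_L}\Phi^2|\nabla(\chi g_L)|^2\,dx\leq C/L+2L/R^2\,.
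 \end{equation*}
 Thus no mass is lost at the corners or in the interior, and $\frac12\sum_i\int_0^1G_i^2\,ds=1$. Since $G_i\in H_0^1(0,1)$, we conclude that $E\geq\pi^2$. This contradiction proves Lemma~\ref{lem: triangle}.
\end{proof}

\subsection{Lenses with modified tips}

\begin{lemma}\label{lem: lens}
 We have $\liminf_{\beta\to\infty}\beta^{-1}(M_{3,2}(\beta)+\beta^2)\geq-\sqrt{\alpha_*-\sin\alpha_*}$.
\end{lemma}

\begin{proof}
 Let $S$ be admissible with $\alpha=\alpha(S)<\pi$, placed so that its recession cone is symmetric about the positive $x_1$-axis. Fix a small $\rho>0$. Start from $\beta^{-1}S\cap\{x_1<\rho\}$. Continue each of its two boundary curves along a supporting line up to $x_1=2\rho$, then along a circle of radius one until the tangent is horizontal, and then horizontally up to a common vertical line. Reflection in that line produces a convex set $\Omega_\beta$. We can place the line so that, for large $\beta$, the area is a number $A_\rho$ independent of $\beta$, with $A_\rho\to\alpha-\sin\alpha$ as $\rho\to0$. For fixed $\rho$ the sets $\Omega_\beta$ converge as $\beta\to\infty$.

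 Take a finite smooth partition $\sum_l\chi_l^2=1$ near the limit set, independent of $\beta$. We let $\chi_1$ be supported in $\{x_1<\rho/2\}$ and equal to one where $x_1<\rho/4$, and choose $\chi_2$ likewise at the other tip. Each remaining $\chi_l$ is supported in the interior or in a very small disc. With $q=q_{\Omega_\beta,\beta}$, the IMS formula gives $q(u)\geq\sum_lq(\chi_lu)-C_\rho\|u\|^2$.

 Since $S$ is admissible, $q(\chi_1u)$ and $q(\chi_2u)$ are nonnegative for $u$ in a subspace of codimension at most two. Interior terms are nonnegative. For the other terms $v=\chi_lu$ there are two cases.

 If the disc is at a point with $x_1<3\rho/2$, or at the mirror image of one, Lemma~\ref{lem: admissible} shows that the boundary in it is the graph of a function $f$ with $f'=O(\beta^{-4/5})$. On each half-line above the graph we use $\int_0^\infty(v'^2+b^2v^2)\geq b\,v(0)^2$ with $b=\beta\sqrt{1+f'^2}$. This gives $q(v)\geq-C_\rho\beta^{2/5}\|v\|^2$.

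 In the other discs the boundary is $C^{1,1}$ with curvature at most one. So $-\Delta\delta\leq(1-\delta)^{-1}\leq1+\rho$ there, and
 \begin{equation*}
  q(v)\geq-\beta\int_{\Omega_\beta}\nabla\delta\cdot\nabla(v^2)\,dx-\beta\int_{\partial\Omega_\beta}v^2\,d\Haus^1=\beta\int_{\Omega_\beta}v^2\Delta\delta\,dx\geq-(1+\rho)\beta\|v\|^2\,.
 \end{equation*}

 Consequently $E_3(\Omega_\beta,\beta)\geq-(1+\rho+o(1))\beta$. After rescaling to unit area, the lower limit in the lemma is at least $-(1+\rho)\sqrt{A_\rho}$. We finish by letting $\rho\to0$ and $\alpha\to\alpha_*$.
\end{proof}

\section{The asymptotic shape of almost maximizers}\label{sec: optimization}

\begin{proof}[Proof of Theorem~\ref{thm: polygon}]
 Let $P_N=2\sqrt{N\tan(\pi/N)}$ be the perimeter of the regular $N$-gon of unit area. The constant in the theorem is $E_*=(\pi N/P_N)^2$.

 \medskip
 \noindent\emph{Step 1: The lower bound.} For $N\geq4$, \eqref{eq: KOP} gives $M_{k,2}(\beta)+\beta^2\geq E_*-o(1)$. For $N=3$, choose $L$ so that $|T_L|=\beta^2$. Then $\beta^2/L^2\to\sqrt3/4$, and Lemma~\ref{lem: triangle} yields
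 \begin{equation*}
  E_4(\beta^{-1}T_L,\beta)=\beta^2E_4(T_L,1)\geq\sqrt3\,\pi^2/4-o(1)=E_*-o(1)\,.
 \end{equation*}

 \medskip
 \noindent\emph{Step 2: The upper bound and the limit shape.} Let $\Omega_j$ be convex sets of unit area with $E_k(\Omega_j,\beta_j)\to\bar E\in[E_*,\infty]$. It suffices to show that $\bar E=E_*$ and that, after translations, a subsequence converges to a regular $N$-gon.

 By Lemma~\ref{lem: diameter} and Blaschke's selection theorem we may assume that $\Omega_j\to\Omega$, where $|\Omega|=1$. Lemma~\ref{lem: curvature}\,\ref{itm: global} with $h=0$ shows that $\Omega$ is a polygon with $n\leq N$ sides. Denote their lengths by $\ell_1,\ldots,\ell_n$.

 Fix $0<E<\bar E$. For each $i$ there is a subspace of $C_c^1(0,\ell_i)$ of dimension $\lceil\ell_i\sqrt E/\pi\rceil-1$ on which $\int f'^2<E\int f^2$ for $f\neq0$. Extend these functions from the $i$-th side to $C^1$ functions $g$ which are constant in the normal direction near that side. We do this so that the supports for different sides are disjoint and avoid the vertices. By Theorem~\ref{thm: inequality} and \eqref{eq: weak limits}, the form $q_j-E\|\cdot\|^2$ is negative definite on the span of the functions $e^{-\beta_j\delta}g$ for large $j$. Lemma~\ref{lem: curvature}\,\ref{itm: local} provides one more negative direction in an arbitrarily small ball around each vertex. By the min-max principle,
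 \begin{equation*}
  N\geq\sum_{i=1}^n\Bigl\lceil\frac{\ell_i\sqrt E}\pi\Bigr\rceil\geq\frac{\sqrt E}\pi\,\Haus^1(\partial\Omega)\,.
 \end{equation*}
 Letting $E\to\bar E$, we obtain $\Haus^1(\partial\Omega)\leq\pi N/\sqrt{\bar E}\leq P_N$. Among polygons of unit area with at most $N$ sides, the regular $N$-gon is the only minimizer of the perimeter. Therefore $\bar E=E_*$ and $\Omega$ is a regular $N$-gon.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: lens and ball}]
 The lower bound for $M_{k,d}$ is Lemma~\ref{lem: lens} in case \ref{itm: lens}, and \eqref{eq: smooth} for the ball in case \ref{itm: ball}. Now let $\Omega_j$ be convex sets of unit volume with $E_k(\Omega_j,\beta_j)\geq-(h+o(1))\beta_j$ for some $0<h\leq h_*$. By Corollaries~\ref{cor: no collapse} and~\ref{cor: alpha} we may assume that $\Omega_j\to\Omega$, where $|\Omega|=1$. It suffices to show that $h=h_*$ and that $\Omega$ is congruent to $\Omega_*$. By Lemma~\ref{lem: curvature}, $H_\Omega\leq h\,\Haus^{d-1}|_{\partial\Omega}$ outside $k-1$ points.

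 \medskip
 \noindent\emph{Part 1: The lens.} Choose distinct points $p_1,p_2\in\partial\Omega$ which include the exceptional ones, and let $\alpha_1,\alpha_2\in(0,\pi]$ be the interior angles there. We claim that $\alpha_1+\alpha_2\geq2\alpha_*$. This is clear if one of the angles is $\pi$. Otherwise, by Lemma~\ref{lem: curvature}\,\ref{itm: local}, the form $q_j+(h+1)\beta_j\|\cdot\|^2$ has a negative direction near $p_2$. Its total index is at most two, so \eqref{eq: one state} holds around $p_1$, with $h+1$ in place of $h$. By \eqref{eq: weak limits}, Lemma~\ref{lem: concentration} applies with $\tau=\pi-\alpha_1$ and gives $\alpha_1\geq\alpha_*$. In the same way $\alpha_2\geq\alpha_*$.

 The two arcs of $\partial\Omega$ between $p_1$ and $p_2$ turn by angles $\theta_1,\theta_2$ with $\theta_1+\theta_2=\alpha_1+\alpha_2$. On each arc the tangent angle $\vartheta$ is a Lipschitz function of arc length, with $0\leq\vartheta'\leq h$. If a subarc turns by $\theta\leq\pi$, the area between it and its chord is
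 \begin{equation*}
  \frac12\iint_{s<t}\sin(\vartheta(t)-\vartheta(s))\,ds\,dt\geq\frac1{2h^2}\iint_{0<a<b<\theta}\sin(b-a)\,da\,db=\frac{\theta-\sin\theta}{2h^2}\,.
 \end{equation*}
 For $\theta>0$, equality requires $\vartheta'=h$ almost everywhere. Since $h^2\leq h_*^2<\pi/2$ and $|\Omega|=1$, no subarc turns by $\pi$. The function $\theta-\sin\theta$ is increasing and strictly convex on $[0,\pi]$, so
 \begin{equation*}
  h^2=h^2|\Omega|\geq\tfrac12(\theta_1-\sin\theta_1)+\tfrac12(\theta_2-\sin\theta_2)\geq\alpha_*-\sin\alpha_*=h_*^2\,.
 \end{equation*}
 Hence equality holds throughout. Both arcs are circular with curvature $h_*$ and turn by $\alpha_*$, so $\Omega$ is the lens of angle $\alpha_*$.

 \medskip
 \noindent\emph{Part 2: The ball.} By locality and monotonicity, $H_\Omega(B_r(x))\leq C_dr^{d-2}$. So for $d\geq3$ the measure $H_\Omega$ has no atoms, and $H_\Omega\leq h\,\Haus^{d-1}|_{\partial\Omega}$ everywhere. In particular, $H_\Omega$-almost every point has a unique normal. We now argue as in \cite{PP}. With the origin in $\Omega$, Minkowski's formula \cite[Section 5.3]{Schneider} gives
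 \begin{equation*}
  (d-1)\Haus^{d-1}(\partial\Omega)=\int x\cdot\nu\,dH_\Omega\leq h\int_{\partial\Omega}x\cdot\nu\,d\Haus^{d-1}=hd\,.
 \end{equation*}
 By the isoperimetric inequality the left side is at least $h_*d$, with equality only for a ball. Thus $h=h_*$ and $\Omega$ is a ball, which finishes the proof of Theorem~\ref{thm: lens and ball}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFK} P.~R.~S. Antunes, P. Freitas, and D. Krej\v{c}i\v{r}\'ik, \emph{Bounds and extremal domains for Robin eigenvalues with negative boundary parameter}, Adv. Calc. Var. \textbf{10} (2017), 357--379.

\bibitem{Bareket} M. Bareket, \emph{On an isoperimetric inequality for the first eigenvalue of a boundary value problem}, SIAM J. Math. Anal. \textbf{8} (1977), 280--287.

\bibitem{BC} D. Bucur and S. Cito, \emph{Geometric control of the Robin Laplacian eigenvalues: the case of negative boundary parameter}, J. Geom. Anal. \textbf{30} (2020), 4356--4385.

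\bibitem{Betal} D. Bucur, G. Dai, V. Ferone, P. Freitas, R. Laugesen, V. Lotoreichik, C. Nitsch, C. Trombetti, and L. Zhao, \emph{Isoperimetric inequalities for the first Robin eigenvalue with negative boundary parameter}, preprint (2026), arXiv:2612.34539.

\bibitem{BFNT} D. Bucur, V. Ferone, C. Nitsch, and C. Trombetti, \emph{A sharp estimate for the first Robin--Laplacian eigenvalue with negative boundary parameter}, Rend. Lincei Mat. Appl. \textbf{30} (2019), 665--676.

\bibitem{BFK} D. Bucur, P. Freitas, and J. Kennedy, \emph{The Robin problem}, Shape optimization and spectral theory (A. Henrot, ed.), De Gruyter Open, 2017, pp.~78--119.

\bibitem{FK} P. Freitas and D. Krej\v{c}i\v{r}\'ik, \emph{The first Robin eigenvalue with negative boundary parameter}, Adv. Math. \textbf{280} (2015), 322--339.

\bibitem{FL} P. Freitas and R.~S. Laugesen, \emph{From Neumann to Steklov and beyond, via Robin: the Weinberger way}, Amer. J. Math. \textbf{143} (2021), 969--994.

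\bibitem{GKP} N. Gavitone, D. Krej\v{c}i\v{r}\'ik, and G. Paoli, \emph{A reverse Faber--Krahn inequality for the Robin Laplacian with negative boundary parameter: small coupling in all dimensions}, preprint (2026), arXiv:2606.24341.

\bibitem{GL} A. Girouard and R.~S. Laugesen, \emph{Robin spectrum: two disks maximize the third eigenvalue}, Indiana Univ. Math. J. \textbf{70} (2021), 2711--2742.

\bibitem{GS} E. Gutkin and B. Sutherland, \emph{Completely integrable systems and groups generated by reflections}, Proc. Natl. Acad. Sci. USA \textbf{76} (1979), 6057--6059.

\bibitem{KOP} M. Khalile, T. Ourmi\`eres-Bonafos, and K. Pankrashkin, \emph{Effective operators for Robin eigenvalues in domains with corners}, Ann. Inst. Fourier \textbf{70} (2020), 2215--2301.

\bibitem{KP} M. Khalile and K. Pankrashkin, \emph{Eigenvalues of Robin Laplacians in infinite sectors}, Math. Nachr. \textbf{291} (2018), 928--965.

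\bibitem{LP} M. Levitin and L. Parnovski, \emph{On the principal eigenvalue of a Robin problem with a large parameter}, Math. Nachr. \textbf{281} (2008), 272--281.

\bibitem{PP} K. Pankrashkin and N. Popoff, \emph{Mean curvature bounds and eigenvalues of Robin Laplacians}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 1947--1961.

\bibitem{PP2} K. Pankrashkin and N. Popoff, \emph{An effective Hamiltonian for the eigenvalue asymptotics of the Robin Laplacian with a large parameter}, J. Math. Pures Appl. \textbf{106} (2016), 615--650.

\bibitem{Schneider} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second ed., Cambridge University Press, 2014.

\bibitem{White} B. White, \emph{The maximum principle for minimal varieties of arbitrary codimension}, Comm. Anal. Geom. \textbf{18} (2010), 421--432.

\end{thebibliography}

\end{document}
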